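\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\sd}{\mathbf{d}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bz}{{\bar z}}
\newcommand{\bD}{\overline{D}}
\newcommand{\w}{\wedge}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tcV}{\widetilde{\mathcal{V}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bcJ}{\overline{\mathcal{J}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\br}[2]{[\![#1,#2]\!]}

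\title{Quantum Selfdual $\sigma$-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Supersymmetric $\sigma$-models on a symmetric space $\fG/\fH$ can be written classically as loop group models subject to a selfduality constraint. We show that the hidden symmetry behind this constraint survives quantization for every irreducible symmetric space. The obstruction to defining the second dual potential is a local field, which the renormalization group allows to start at one loop only. At that order a bosonic term cancels against the axial anomaly of the fermions, so that the potential exists to all orders of perturbation theory. Under the usual assumptions on the massive theory, we then deduce from locality that the non-local charges obey Drinfeld's relations. The quantum symmetry is thus the Yangian, with independent charges at all levels. The same computation determines which purely bosonic models are anomalous.
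\end{abstract}
\hrule

\section{Introduction}

Paulot has formulated $N=(1,1)$ $\sigma$-models on symmetric spaces $\fG/\fH$ as infinite-dimensional coset models with a selfduality constraint \cite{paulot}. The physical field is accompanied by a tower of dual potentials, on which the loop group of $\fG$ acts. This construction is classical. So are its extensions to gravity and supergravity \cite{paulot2}, and the recent study of the non-local charges of deformed models \cite{bfgt}.

In the quantum theory, the definition of the second potential involves a product of currents at one point, and it may be anomalous. For bosonic models, L\"uscher's method \cite{luscher,bernard} excludes an anomaly when $\fH$ is simple \cite{afg}, and for two families of Grassmannians \cite{eky}. It is argued in \cite{eky} that the method goes no further. Anomalies do occur for $\mathbb{CP}^{N-1}$ and the complex Grassmannians \cite{aag1,afl}. In these examples the $1/N$ expansion shows that fermions can cancel them \cite{aag2,gaa,afl}. There are also results on supersymmetric principal models \cite{cz} and on $N=(2,2)$ super-Grassmannians \cite{lv}. Quantum integrability of all supersymmetric models is sometimes quoted as known \cite{ey}. However, the general study of which we are aware \cite{af} settles the classical problem and describes its quantum results as less stringent. We know of no proof valid for an arbitrary symmetric space, and of no derivation in this generality of the algebra of the quantum charges.

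We give both here. Symmetries do not forbid the anomaly, so we show that it is decided at one loop and compute it. The renormalization group argument adapts Zee's proof of the Adler--Bardeen theorem \cite{zee}. The idea that the axial anomaly provides the cancellation comes from \cite{aag2}, and the anomaly was treated as a two-form in \cite{bykov}.

Section \ref{classical} recalls the selfdual formalism. In section \ref{quantum} we define the anomaly in superspace and prove that it vanishes to all orders if it vanishes at one loop. The one-loop term is computed in section \ref{oneloop}. As an example we treat bosonic models, and find that the list of \cite{afg,eky} is complete.

Section \ref{loop} contains the main result: for every $\fG/\fH$, the first two levels of the selfduality constraint hold between renormalized superfields, and the corresponding charges generate a representation of the Yangian of $\fg$. The first statement uses only the standard facts of perturbation theory listed in section \ref{rules}. The second also needs the non-perturbative assumptions stated in section \ref{charges}, which we do not prove. Higher levels are obtained as conserved charges; we do not construct the corresponding potentials as fields.

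\section{Selfdual $\sigma$-models}
\label{classical}

\subsection{Symmetric spaces}

Let $\fG/\fH$ be an irreducible, simply connected symmetric space of compact type,\footnote{The perturbative statements hold also for the non-compact dual, such as $E_{8(8)}/SO(16)$, whose expansion is obtained by changing the sign of the coupling.} with $\fg=\fh\oplus\fm$ its algebra of Killing vectors \cite{helgason}. The algebra $\fg$ is simple, or the sum of two copies of a simple algebra for a group manifold. We take minus the Killing form as scalar product, with orthonormal bases $T_A$ of $\fg$ and $e_a$ of $\fm$. Then
\begin{equation}
\sum_A(\ad T_A)^2=-1\ ,\qquad R_{ij}=\tfrac12\, g_{ij}\ .
\label{norm}
\end{equation}
We shall also need the operator
\begin{equation}
C(v)=\sum_a\,[e_a,[v,e_a]]\ .
\end{equation}
On each simple or abelian ideal of $\fh$ it is a number, the ratio of the trace forms in the representations $\fm$ and $\fg$.

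We work in Euclidean superspace, with $D=\p_\theta+\theta\p$ and $\bD=\p_{\bar\theta}+\bar\theta\bp$. Brackets are graded. The superfield $\cV$, with coordinates $\Phi^i$ on $\fG/\fH$, has field strength
\begin{equation}
D\cV\,\cV^{-1}=X+Y\ ,\qquad \bD\cV\,\cV^{-1}=\overline X+\overline Y\ ,
\end{equation}
with $X,\overline X\in\fh$ and $Y,\overline Y\in\fm$. The coupling $\kappa$ is normalized so that the bosonic action is $\frac1{2\kappa}\int\ud^2x\,g_{ij}\p_\mu\phi^i\p_\mu\phi^j$.

A super one-form is a pair $\alpha=(\alpha_\theta,\alpha_{\bar\theta})$ of odd superfields. For an even superfield $f$ and one-forms $\alpha,\beta$ we set
\begin{equation}
\sd f=(Df,\bD f)\ ,\quad
\sd\alpha=\bD\alpha_\theta+D\alpha_{\bar\theta}\ ,\quad
\br{\alpha}{\beta}=[\alpha_\theta,\beta_{\bar\theta}]+[\alpha_{\bar\theta},\beta_\theta]\ .
\end{equation}
The last bracket is symmetric, $\sd^2=0$, and
\begin{equation}
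\sd[\alpha,f]=-\br{\alpha}{\sd f}\qquad\text{if }\ \sd\alpha=0\ .
\label{leibniz}
\end{equation}

From $\cJ=\cV^{-1}Y\cV$ and $\bcJ=\cV^{-1}\overline Y\cV$ we build the two Hodge dual forms
\begin{equation}
\cC=(\cJ,\bcJ)\ ,\qquad \cN=(\cJ,-\bcJ)\ .
\end{equation}
The equation of motion and the Bianchi identity are respectively
\begin{equation}
\sd\cN=0\ ,\qquad \sd\cC=\br{\cN}{\cN}\ .
\label{eom}
\end{equation}
The first one is the conservation of the Noether current of $\fG$.

\subsection{Dual potentials}

In the Borel gauge, the selfduality constraint of \cite{paulot} on the loop group field $\tcV(t)$ is the linear system
\begin{equation}
D\tcV\,\tcV^{-1}=X+e^{s}\,Y\ ,\qquad
\bD\tcV\,\tcV^{-1}=\overline X+e^{-s}\,\overline Y\ ,\qquad e^s=\frac{i+t}{i-t}\ .
\end{equation}
With $\tcV=\cV\Psi$, it becomes $\sd\Psi\,\Psi^{-1}=\sinh s\;\cN+(\cosh s-1)\,\cC$. The dual potentials are the coefficients of $\Psi=\exp(s\chi_1+\frac12s^2\chi_2+\dots)$. The first two levels are
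\begin{equation}
\sd\chi_1=\cN\ ,\qquad \sd\chi_2=\cC+[\cN,\chi_1]\ .
\label{levels}
\end{equation}
By (\ref{leibniz}), their integrability conditions are exactly (\ref{eom}). They give the charges of the isometries and of the first non-local symmetries, which together generate the half of the loop algebra acting on physical fields. The difficulty of the quantum theory lies in the product $\br\cN\cN$.

\subsection{Components}

At $\theta=\bar\theta=0$ we write $\ud\cV\,\cV^{-1}=A+P$, with $A\in\fh$ and $P\in\fm$, and $\nabla=\ud-\ad A$. The Maurer--Cartan equation gives $\nabla P=0$ and $F\equiv\ud A-A\w A=P\w P$. The fermions $\psi$ and $\bar\psi$ are the lowest components of $Y$ and $\overline Y$. We define
\begin{equation}
B=-[\psi,\psi]\,\ud z-[\bar\psi,\bar\psi]\,\ud\bz\ ,\qquad
j=\cV^{-1}P\cV\ ,\qquad b=\cV^{-1}B\cV\ .
\end{equation}
Since $D\cJ=\cV^{-1}(DY-[X,Y]-[Y,Y])\cV$ and $DY-[X,Y]=P_z$, the ordinary closed one-form $J=\ud\chi_1$ is
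\begin{equation}
J=D\cJ\,\ud z-\bD\bcJ\,\ud\bz=(j+b)_z\,\ud z-(j+b)_\bz\,\ud\bz\ .
\label{J}
\end{equation}
With the notation $[\alpha\w\beta]=[\alpha_\mu,\beta_\nu]\,\ud x^\mu\w\ud x^\nu$, differentiation of $j$ and $b$ gives two identities, valid off shell:
\begin{equation}
[j\w j]=-\ud j\ ,\qquad [j\w b]=-\ud b+\cV^{-1}\,\nabla B\,\cV\ .
\label{offshell}
\end{equation}

\section{Quantum version}
\label{quantum}

\subsection{Renormalized fields}
\label{rules}

We give weights $(\frac12,0)$ to $D$, $(0,\frac12)$ to $\bD$ and $(0,0)$ to $\Phi$. A prime denotes a field translated by $r$ at fixed $\theta$ and $\bar\theta$, so that $f'(z)=f(z+r)$.\footnote{In Lorentzian signature $r$ is spacelike.} This translation commutes with supersymmetry, and a product $fg'$ is again a superfield.

We use the following standard properties of perturbation theory \cite{friedan,agfm,bcz}.
\begin{enumerate}
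\item[(i)] The model can be renormalized while preserving $\fG$, supersymmetry, rotations, and the reflections of $\theta$ and of $\bar\theta$. Local fields are formal series in $\kappa$ of renormalized products $N[\,\cdot\,]$, defined at a scale $\mu$, of classical fields taken modulo the equations of motion.
\item[(ii)] Products have a short-distance expansion. In a product of total weights $(h_0,\bar h_0)$, a field of weights $(h,\bar h)$ has coefficient $r^{h-h_0}\bar r^{\bar h-\bar h_0}$ times, at each order, a polynomial in $\ln\mu|r|$. The exponents are integers because of the reflections.
\item[(iii)] The Noether current is conserved, $\sd\cN=0$, and normalized by its Ward identity. The integral $\oint J^A$ around a local field acts on it as $-i\kappa$ times the variation $\delta_A\cV=\cV T_A$.
\item[(iv)] For a general metric $\hat g$ and two-form $\hat b$, including the factor $1/\kappa$, and to first order in $\hat H=\ud\hat b$, the one-loop flow is
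\begin{equation}
\mu\frac{\ud}{\ud\mu}\big(\hat g_{ij}+\hat b_{ij}\big)=\frac1{2\pi}\Big(\hat R_{ij}-\frac12\hat\nabla^k\hat H_{kij}\Big)\ ,
\label{beta}
\end{equation}
up to diffeomorphisms and gauge transformations of $\hat b$.
\end{enumerate}
Properties (i), (ii) and (iv) hold in the bosonic model too, with the obvious changes, and so does (iii). All of them are local and insensitive to the infrared regulator.

\subsection{Closed and exact forms}
\label{forms}

Consider fields in a fixed finite-dimensional representation of $\fG$. The local one-forms of dimension $\frac12$ and the fields of weights $(\frac12,\frac12)$ are
\begin{equation}
\alpha=\big(v_i\,D\Phi^i,\ \bar v_i\,\bD\Phi^i\big)\ ,\qquad E_{ij}\,D\Phi^i\,\bD\Phi^j\ .
\end{equation}
They form finite-dimensional spaces, by Frobenius reciprocity. We denote a field of the second kind by its tensor $E$. With the classical equation of motion, $\sd\alpha$ is the tensor
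\begin{equation}
E_{ij}=\nabla_i\bar v_j-\nabla_jv_i\ .
\label{exact}
\end{equation}
Its symmetric part is a Lie derivative of the metric along $\bar v-v$, and its antisymmetric part is proportional to $\ud(\bar v+v)$. Exact fields are therefore the diffeomorphisms and gauge transformations of (iv). Moreover $\alpha$ is closed if and only if $\bar v-v$ is a Killing vector and $\bar v+v$ is closed, hence exact. So the closed forms are spanned by the components of $\cN$ and by the forms $\sd f(\Phi)$. All of these remain closed in the quantum theory.

Choose a complement $W$ to the classically closed forms, and a complement $V$ to $\sd W$ among tensors. Classically $\sd$ is injective on $W$, and its quantum corrections are $O(\kappa)$. Solving order by order, we obtain two facts.
\begin{enumerate}
\item[(a)] Every closed renormalized one-form of dimension $\frac12$ is a combination of components of $\cN$ and of an exact form.
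\item[(b)] Every renormalized field of weights $(\frac12,\frac12)$ is the sum of an exact field and of $N[E]$, for a unique series $E$ with coefficients in $V$.
\end{enumerate}

\subsection{Anomaly}

By (ii), only fields of weights $(\frac12,\frac12)$ survive in $\br\cN{\cN'}$ as $r\to0$. By (b) we can write
\begin{equation}
\br\cN{\cN'}=\sd\cC_r+N[\cE]+o(1)\ ,\qquad \cE=\sum_{n\geq1}\kappa^n\cE_n\ ,\quad \cE_n\in V\ ,
\label{anomaly}
\end{equation}
where $V$ is now taken in the adjoint representation. The form $\cC_r=\cC+O(\kappa)$ is local and depends on $r$ through $\ln\mu|r|$. There is no term $n=0$ because of (\ref{eom}). We call $\cE$ the anomaly.

It does not depend on $r$. Indeed $\sd\cN=0$ implies $\p\cN=\sd(D\cJ)$ and $\bp\cN=-\sd(\bD\bcJ)$, so that (\ref{leibniz}) gives
\begin{equation}
\p_r\br\cN{\cN'}=-\sd[\cN,D\cJ']\ ,\qquad
\p_{\bar r}\br\cN{\cN'}=\sd[\cN,\bD\bcJ']\ .
\end{equation}
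The expansions of the right-hand sides are exact term by term, and uniqueness in (b) gives $\p_r\cE=\p_{\bar r}\cE=0$. In particular the $\cE_n$ contain no logarithm.

Equation (\ref{leibniz}) also shows that $\cE$ is unchanged by an improvement $\cN\to\cN+\sd f$. Now $\mu\frac{\ud}{\ud\mu}(\cN/\kappa)$ is closed and, by (iii), has no charge. By (a) it is exact. We conclude that
\begin{equation}
\mu\frac{\ud}{\ud\mu}\,N\big[\kappa^{-2}\cE\big]=0\qquad\text{modulo exact fields.}
\label{invariant}
\end{equation}

\subsection{Non-renormalization}
\label{nonren}

Modulo exact fields, $N[E]$ is the variation of the Lagrangian when $E$ is added to $\hat g+\hat b=g/\kappa$. It is thus independent of $\mu$ precisely when $E$ obeys the linearized flow. The linearization of $\hat R_{ij}$ is half the Lichnerowicz Laplacian on symmetric tensors, and $-\frac12\hat\nabla^k\hat H_{kij}$ is half the Hodge Laplacian on two-forms, both up to terms of the form (\ref{exact}). If $\Delta$ denotes these Laplacians for the metric $g$, equations (\ref{norm}) and (\ref{beta}) give
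\begin{equation}
\mu\frac{\ud\kappa}{\ud\mu}=-\frac{\kappa^2}{4\pi}+O(\kappa^3)\ ,\qquad
\mu\frac{\ud E}{\ud\mu}=\frac{\kappa}{4\pi}\,\Delta E+O(\kappa^2)\,E\ .
\end{equation}
On a compact symmetric space with the Killing metric, $\Delta$ is the Casimir operator of $\fG$, both on symmetric tensors \cite{koiso} and on forms \cite{it}. (See \cite{cms} for one-loop dimensions of general fields.) By (\ref{norm}), $\Delta=1$ on every tensor in the adjoint representation.

Suppose that $\cE\neq0$ and let $\cE_n$ be its first non-zero coefficient. We insert $E=\kappa^{n-2}\cE_n+\dots$ in the linearized flow, as required by (\ref{invariant}). At leading order we get
\begin{equation}
-(n-2)\,\cE_n=\cE_n\ ,
\end{equation}
so that $n=1$. \emph{If $\cE_1$ vanishes, the anomaly vanishes to all orders.}

The argument applies as well to the bosonic model, with $[J\w J']$ in place of $\br\cN{\cN'}$. The identity $\p_r[J\w J']=-\ud[J,J_z']$ and its conjugate show that all $r$-dependent terms are exact. What remains is a two-form $E_{ij}\p\phi^i\bp\phi^j\,\ud z\w\ud\bz$, and the exact ones are again given by (\ref{exact}).

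\section{One-loop anomaly}
\label{oneloop}

\subsection{Bosonic backgrounds}

Using $\bD\cJ=D\bcJ$ and (\ref{J}), one finds
\begin{equation}
[J\w J']=-D\bD\br\cN{\cN'}\,\ud z\w\ud\bz-\ud\big([\cJ,\cJ']\,\ud z+[\bcJ,\bcJ']\,\ud\bz\big)\ .
\end{equation}
We substitute (\ref{anomaly}) and take the expectation value, up to one loop, around a classical solution with vanishing fermions:
\begin{equation}
\langle[J\w J']\rangle\simeq\ud\langle j+2b\rangle+\kappa\,(\cE_1)_{ij}\,\p\phi^i\bp\phi^j\,\ud z\w\ud\bz\ .
\label{match}
\end{equation}
Here $\simeq$ means equality up to the differential of a local form in the background, and up to terms vanishing with $r$. Since exact tensors are the same in the bosonic and supersymmetric theories, (\ref{match}) determines $\cE_1\in V$.

We may use any local $\fG$-covariant regularization in which $J$ is closed. Two of them differ at this order by a redefinition of $\kappa$, by local terms in $j+2b$, and by a classically closed term in $J$. By section \ref{forms} the last one is a Noether current plus an exact form. None of these changes affects $\cE_1$. Bosonic and fermionic loops decouple in our background. We treat the former by dimensional regularization and the latter by gauge-invariant point splitting.

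By (\ref{J}), $[J\w J']=-[(j+b)\w(j+b)']$. The value of $\langle b\rangle$ is $O(\kappa)$ and the term quadratic in $b$ starts at two loops. For the bosons,
\begin{equation}
\langle[j\w j']\rangle=\langle[j\w j]\rangle+\Sigma+o(1)\ ,
\end{equation}
where $\Sigma$ is the contraction of $j$ with $j'$ by the singular part of the propagator, whose coincidence limit is zero in dimensional regularization. The first identity (\ref{offshell}) holds in any dimension. Together with the second one, it gives
\begin{equation}
\kappa\,(\cE_1)_{ij}\,\p\phi^i\bp\phi^j\,\ud z\w\ud\bz\simeq-\Sigma-2\,\cV^{-1}\,\nabla\langle B\rangle\,\cV\ .
\label{two}
\end{equation}

\subsection{Bosons}

We replace $\cV$ by $e^\xi\cV$, with $\xi\in\fm$, and set $\zeta=\cV^{-1}\xi\cV$. The first-order variation of $j$ is
\begin{equation}
\cV^{-1}\big(\nabla\xi+[P,\xi]\big)\cV=\ud\zeta+2[j,\zeta]\ ,
\end{equation}
so that $\Sigma$ is the singular contraction of
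\begin{equation}
[\ud\zeta\w\ud\zeta']+2\big[\ud\zeta\w[j',\zeta']\big]+2\big[[j,\zeta]\w\ud\zeta'\big]+4\big[[j,\zeta]\w[j',\zeta']\big]\ .
\label{four}
\end{equation}
The first term is $\ud[\zeta,\ud\zeta']$ and is exact. The others contain at most one derivative of the propagator.

The kinetic operator of $\xi$ is $-\nabla^2$ plus a potential. With $y=x+r$, the singular part of the propagator is therefore
\begin{equation}
\langle\zeta(x)\otimes\zeta(y)\rangle_{\rm sing}=\kappa\,G(r)\sum_a\hat e_a\otimes\hat e_a'+O(r^2\ln|r|)\ ,
\qquad \frac{\p G}{\p x^\mu}=\frac{r_\mu}{2\pi|r|^2}\ ,
\end{equation}
where $G$ is the free propagator. The vector $\hat e_a$ is $\cV^{-1}e_a\cV$ at $x$. The vector $\hat e_a'$ is the same expression at $y$, after parallel transport of $e_a$ with $\nabla$. Hence
\begin{equation}
\hat e_a'=\hat e_a-r^\rho[j_\rho,\hat e_a]+O(r^2)\ .
\end{equation}

The terms of (\ref{four}) in which $G$ is not differentiated add up to
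\begin{equation}
(-2-2+4)\,\kappa\,G\sum_a\big[[j,\hat e_a]\w[j,\hat e_a]\big]=0\ ,
\end{equation}
in any dimension. When the derivative acts on $G$, the second term of (\ref{four}) gives
\begin{equation}
\frac{\kappa}{\pi}\,\frac{r_\mu}{|r|^2}\,\ud x^\mu\w\ud x^\nu\sum_a\big[\hat e_a,[j_\nu',\hat e_a']\big]\ .
\end{equation}
To first order in $r$, the sum is the conjugate by $\cV$ of
\begin{equation}
C(P_\nu)+r^\rho\Big(C(\nabla_\rho P_\nu)-C([P_\rho,P_\nu])-\sum_a[e_a,[P_\nu,[P_\rho,e_a]]]\Big)\ .
\end{equation}
As $\cE_1$ does not depend on $r$, we may average over its direction. This removes $C(P_\nu)$ and replaces $r_\mu r^\rho/|r|^2$ by $\frac12\delta^\rho_\mu$. After contraction with $\ud x^\mu\w\ud x^\nu$, the three terms in parentheses give $0$, $-2C(F)$ and $C(F)$. The second term of (\ref{four}) thus contributes $-\frac{\kappa}{2\pi}\cV^{-1}C(F)\cV$.

The third term is obtained from the second by $r\to-r$ and a translation, which changes a two-form only by an exact one. Altogether
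\begin{equation}
\Sigma\simeq-\frac{\kappa}{\pi}\,\cV^{-1}C(F)\,\cV\ .
\label{bosons}
\end{equation}

\subsection{Fermions}

The free superfield propagator is $-\frac{\kappa}{4\pi}\ln|z_{12}-\theta_1\theta_2|^2$, and the linearized equation of $\psi$ is $\nabla_\bz\psi=0$. In a complex gauge where $A_\bz=0$ locally, we have
\begin{equation}
\langle\psi^a(z)\,\psi^c(w)\rangle=-\frac{\kappa}{4\pi}\,\frac{\delta^{ac}}{z-w}+\text{holomorphic}\ .
\end{equation}
To define $B_z=-\psi^a\psi^c[e_a,e_c]$ covariantly, we transport $\psi(w)$ to $z$ with $1+(z-w)\ad A_z+\dots$ before taking the limit. The pole then leaves a finite term:
\begin{equation}
\langle B_z\rangle=\frac{\kappa}{4\pi}\,C(A_z)+\text{holomorphic}\ .
\end{equation}
In this gauge $F_{z\bz}=-\bp A_z$. With the same computation for $\bar\psi$, we obtain the covariant equations
\begin{equation}
\nabla_\bz\langle B_z\rangle=-\frac{\kappa}{4\pi}\,C(F_{z\bz})\ ,\qquad
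\nabla_z\langle B_\bz\rangle=\frac{\kappa}{4\pi}\,C(F_{z\bz})\ .
\end{equation}
Their sum vanishes, as is needed for $\ud J=0$. Their difference is the axial anomaly
\begin{equation}
\nabla\langle B\rangle=\frac{\kappa}{2\pi}\,C(F)\ .
\label{fermions}
\end{equation}
The contributions (\ref{bosons}) and (\ref{fermions}) cancel in (\ref{two}). Therefore
\begin{equation}
\cE_1=0
\label{zero}
\end{equation}
for every symmetric space.

\subsection{Example: bosonic models}

Without fermions, the anomaly is $\kappa/\pi$ times the pullback of the target-space two-form $\omega=\cV^{-1}C(F)\cV$. By section \ref{nonren} and (\ref{exact}), it can be removed to all orders if and only if $\omega$ is exact.

If $C$ is a multiple of the identity on $\fh$, then $\omega$ is proportional to $\ud j$. Conversely, $\ud\omega=-\cV^{-1}[P\w C(F)]\cV$ vanishes only if
\begin{equation}
[x,C[y,z]]+[y,C[z,x]]+[z,C[x,y]]=0\ ,\qquad x,y,z\in\fm\ .
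\end{equation}
We then obtain a new Lie algebra on $\fh\oplus\fm$ by replacing the bracket $[x,y]$ of two elements of $\fm$ by $C[x,y]$. Its Killing form is the original one on $\fh$. By irreducibility, it is $c$ times the original one on $\fm$, for some number $c$. Its invariance gives $\langle C[x,y],h\rangle=c\,\langle[x,y],h\rangle$ for all $h\in\fh$. Since $[\fm,\fm]=\fh$, we get $C=c$. Hence \emph{the bosonic model is free of anomaly if and only if $C$ is a multiple of the identity on $\fh$.}

This is automatic if $\fh$ is simple or one-dimensional. The other spaces of Cartan's list are as follows.
\begin{itemize}
\item For Hermitian spaces of real dimension greater than two, $C=1$ on the centre of $\fh$ and $C<1$ on its simple ideals.
\item For $SO(p+q)/SO(p)\times SO(q)$ with $p,q\geq2$, $C$ takes the values $\frac{q}{p+q-2}$ and $\frac{p}{p+q-2}$. For $Sp(p+q)/Sp(p)\times Sp(q)$ it takes the values $\frac q{p+q+1}$ and $\frac p{p+q+1}$.
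\item For the quaternionic spaces of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, the pairs of values are $(\frac12,\frac56)$, $(\frac59,\frac79)$, $(\frac12,\frac56)$, $(\frac49,\frac89)$ and $(\frac25,\frac{14}{15})$.
\end{itemize}
Only the real and quaternionic Grassmannians with $p=q$ pass the test. These are the two families of \cite{eky}, and all the remaining bosonic models are anomalous. For $\mathbb{CP}^{N-1}$, $\omega$ is equivalent to a multiple of the $U(1)$ part of $\cV^{-1}F\cV$, which is the form of the anomaly found in \cite{aag1}.

\section{Loop group symmetry}
\label{loop}

\subsection{Selfduality constraint}

We return to the supersymmetric model. By (\ref{zero}) and section \ref{nonren}, $\cE=0$. Thus \emph{for every $\fG/\fH$, and to all orders in $\kappa$, there is a local one-form $\cC_r=\cC+O(\kappa)$ such that}
\begin{equation}
\lim_{r\to0}\big(\br\cN{\cN'}-\sd\cC_r\big)=0\ .
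\label{main}
\end{equation}
The first potential exists by (iii). For the second one we set
\begin{equation}
\cK_r=\cC_r+[\cN,\chi_1']\ ,
\end{equation}
which satisfies $\sd\cK_r\to0$ by (\ref{leibniz}) and (\ref{main}). It remains to show that $\cK_r$ has a limit.

Its differential with respect to $r=|r|e^{i\vartheta}$ involves only local fields. By (ii),
\begin{align}
\ud_r\cK_r&=\ud_r\cC_r+[\cN,D\cJ']\,\ud r-[\cN,\bD\bcJ']\,\ud\bar r\nonumber\\
&=\alpha\,\ud\ln|r|+\beta\,\ud\vartheta+\dots
\end{align}
Here $\alpha$ and $\beta$ are local one-forms of dimension $\frac12$, polynomial in $\ln|r|$ at each order. The omitted coefficients of $\ud r$ and $\ud\bar r$ grow at most logarithmically, and are integrable at $r=0$. By (\ref{main}), $\alpha$ and $\beta$ are closed. We may therefore subtract from $\cC_r$ a primitive of $\alpha$ with respect to $\ln|r|$, without affecting (\ref{main}). After this, $\cK_r$ has a limit $\cK_\vartheta$ when $|r|\to0$ at fixed $\vartheta$.

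Since $\ud_r^2=0$, $\beta$ is independent of $|r|$. It is fixed by one turn of $r$ around the origin. The form $\cC_r$ is single-valued, while $\chi_1'$ changes by $\oint J$. By (iii) and (\ref{norm}),
\begin{equation}
2\pi\beta=-i\kappa\sum_A[[\cN,T_A],T_A]=i\kappa\,\cN\ .
\end{equation}
The quantum form of the selfduality equations (\ref{levels}) is then
\begin{equation}
\sd\chi_1=\cN\ ,\qquad
\sd\chi_2=\cK_\vartheta=\cK_0+\frac{i\kappa\vartheta}{2\pi}\,\cN\ .
\label{qlevels}
\end{equation}
Both right-hand sides are finite and closed to all orders.

\subsection{Non-local charges}
\label{charges}

To pass from (\ref{qlevels}) to operators we continue to Lorentzian signature, and we need control of large distances. As in \cite{luscher,bernard}, we assume that the asymptotically free theory exists, with a mass gap and $\fG$-invariant vacua, and that its local fields and their short-distance expansions are those of perturbation theory. We also assume that the charges can be multiplied on a common domain. They are integrals of currents of dimension one, and we assume accordingly that a local field obtained by commuting them with another local field has no higher dimension than the latter.

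The differences of $\chi_1$ and $\chi_2$ between the two spatial infinities are conserved. We take $\chi_1=0$ at the right infinity, with $r$ pointing to the right. After a constant rescaling, the charges are
\begin{equation}
\sQ_A=\int\ud x\,\rho_A(x)\ ,\qquad
\sP_A=\frac12f_{ABC}\iint_{x<y}\ud x\,\ud y\,\rho_B(x)\rho_C(y)+\text{local}\ ,
\label{QP}
\end{equation}
where the last term is the integral of the counterterm found above. They commute with translations and supersymmetry, and
\begin{equation}
[\sQ_A,\sQ_B]=f_{ABC}\,\sQ_C\ ,\qquad [\sQ_A,\sP_B]=f_{ABC}\,\sP_C\ .
\label{linear}
\end{equation}

A boost moves both the line of integration and the direction of $r$. The line can be moved back, since the currents are closed. The change of $r$ is an imaginary shift of $\vartheta$ in (\ref{qlevels}). Up to a non-zero factor, the boost generator therefore acts as the derivation
\begin{equation}
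\sB\,\sP_A=\sQ_A\ ,\qquad \sB\,\sQ_A=0\ ,
\label{boost}
\end{equation}
as in the bosonic models of \cite{luscher,bernard}.

Call a nested commutator of $n$ charges $\sP$ a charge of level $n$. The operator $\sB^n$ annihilates all lower levels. It maps a charge of level $n$ to $n!$ times the same commutator of $\sQ$'s, and these commutators span $\fg$. So each level contains a copy of the adjoint representation which is linearly independent of the lower levels. There is a non-trivial conserved charge for each generator of the half loop algebra.

\subsection{Symmetries}

We finally determine the algebra of these charges. Let $\mathcal F$ be the algebra generated by symbols $\sQ_A$ and $\sP_A$ with the relations (\ref{linear}) only. It is a Hopf algebra, in which $\sQ_A$ is primitive and
\begin{equation}
\sP_A\ \longmapsto\ \sP_A\otimes1+1\otimes\sP_A-\tfrac12f_{ABC}\,\sQ_B\otimes\sQ_C\ .
\end{equation}
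Drinfeld's Yangian $Y(\fg)$ is the quotient of $\mathcal F$ by a finite-dimensional space of elements $Z$, the differences between the two sides of his cubic relations \cite{drinfeld}. We use three of their properties.
\begin{itemize}
\item They are primitive: the coproduct of $Z$ is $Z\otimes1+1\otimes Z$.
\item They are annihilated by the derivation (\ref{boost}).
\item They form a representation of $\fg$ with no trivial or adjoint constituent. It is the kernel of the bracket $\Lambda^2\fg\to\fg$, or the five-dimensional representation for $\mathfrak{su}(2)$.
\end{itemize}
For a group manifold we include among the $Z$'s the commutators of the $\sP$'s of the two factors, which have the same properties. We want to show that $Z=0$ as an operator.

The first step is to show that $Z$ acts locally. We use double commutators, which characterize non-local charges in \cite{blr}. Let $U$ be an operator which commutes with all local fields on the left of a point $x$, and let $\cO$ be such a field. In the commutator of (\ref{QP}) with $\cO$, densities on the right of $x$ appear only when the first density acts on $\cO$. We can thus write
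\begin{equation}
[\sP_A,\cO]=L+\tfrac12f_{ABC}\,[\sQ_B,\cO]\,\sQ_C\ ,
\end{equation}
where $L$ is built from fields on the left of $x$. The Jacobi identity gives
\begin{equation}
[[\sP_A,U],\cO]=[[\sP_A,\cO],U]=\tfrac12f_{ABC}\,[\sQ_B,\cO]\,[\sQ_C,U]\ .
\label{double}
\end{equation}

The adjoint action of the Hopf algebra $\mathcal F$ on operators is
\begin{equation}
\sQ_A\triangleright U=[\sQ_A,U]\ ,\qquad
\sP_A\triangleright U=[\sP_A,U]+\tfrac12f_{ABC}\,[\sQ_B,U]\,\sQ_C\ .
\end{equation}
The first expression commutes with $\cO$, because $[\sQ_A,\cO]$ is a local field at the same point as $\cO$. So does the second one, by (\ref{double}) and the antisymmetry of $f_{ABC}$. Hence the whole of $\mathcal F$ preserves the property of commuting with the fields on the left of $x$. Since $Z$ is primitive, $Z\triangleright U=[Z,U]$.

Now take two local fields, with $\cO_1$ on the left of $\cO_2$. We have just shown that $[[Z,\cO_2],\cO_1]=0$. By the Jacobi identity, $[[Z,\cO_1],\cO_2]=0$ as well. The commutator of $Z$ with a local field therefore commutes with the fields on both sides of it, and is itself a local field.

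The second step is to apply this to the Noether current. The operator $Z$ commutes with translations, supersymmetry and boosts. So $[Z,\cN_A]$ is a closed local super one-form of dimension $\frac12$. By statement (a) of section \ref{forms}, it is a combination of components of $\cN$ and of an exact form. Integrating over space, we find
\begin{equation}
[Z,\sQ_A]\in\operatorname{span}(\sQ_B)\ .
\end{equation}
The left-hand sides span the space of the $Z$'s, which has no trivial constituent. This space has no adjoint constituent either, so that
\begin{equation}
Z=0\ .
\end{equation}

Under the assumptions of section \ref{charges}, we have thus proved that \emph{the $N=(1,1)$ $\sigma$-model on any irreducible symmetric space of compact type carries a representation of the Yangian $Y(\fg)$ by conserved charges, with independent generators at all levels.} The associated graded algebra of $Y(\fg)$ is the enveloping algebra of the half loop algebra, which is the part of the classical symmetry of \cite{paulot} that acts on physical fields.

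The charges can be collected in one object. Evaluate Drinfeld's universal $R$-matrix \cite{drinfeld} with one factor in a finite-dimensional representation of $Y(\fg)$ and the other on the space of states. The result is a matrix of conserved operators, given as a formal series in the spectral parameter, and it obeys the $RTT$ relations. In the quantum theory it takes the place of the monodromy of $\tcV(t)$ between the two spatial infinities.

\end{document}
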